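# Torsion Cycle Classes and Selmer Groups for Self Products of Elliptic Curves over Number Fields

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification* 14C25 (11G40)

## Contents

1. Introduction
2. Notations and Conventions
3. Background
4. Bounding Selmer Groups
5. Application to Chow Groups

## 1 Introduction

The Chow groups of a smooth projective variety $X$ over a number field $F$ are conjectured to be finitely generated. Up to torsion, a cycle should also be determined by its geometric cohomology class and its Abel–Jacobi invariant. Both conjectures make predictions about the cycle class map into continuous étale cohomology [Jan],

$$cl_X:CH^i(X)\otimes\mathbb Z_p\longrightarrow H^{2i}(X,\mathbb Z_p(i)).$$

Write $I^i_p(X)$ for its image and $\mathrm{Fil}^\bullet$ for the Hochschild–Serre filtration. Then $I^i_p(X)\cap\mathrm{Fil}^2$ should be finite, and $I^i_p(X)$ should be torsion free for almost all $p$. See [Ras] and [Dee, §5].

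Dee [Dee] obtained results of this kind for the powers of a CM elliptic curve over $\mathbb Q$, at sufficiently large primes of good reduction. Using local results of Nekovář [Nek], he bounds $I^i_p\cap\mathrm{Fil}^2$ by Selmer groups of Hecke characters, whose orders are $L$-values by his own work and that of Guo [Guo] and Han [Han]. The same route can be followed wherever the relevant Selmer groups are known to be finite. Automorphic methods give such finiteness theorems over totally real and CM fields ([NT], [AHTW]), but they do not apply over a general number field.

Our first theorem needs no hypothesis on the curve, the field, or the reduction.

**Theorem 1.0.1**
*Let $E$ be an elliptic curve over a number field $F$, let $X=E^d$, and let $1\le i\le d$.*

1. *For every prime $p$, the group $I^i_p(X)\cap\mathrm{Fil}^2$ is finite.*
2. *For all but finitely many $p$, this group is zero and $I^i_p(X)$ is torsion free.*

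*In particular, the image of $CH^i(X)$ in $\prod_pH^{2i}(X,\mathbb Z_p(i))$ has finite torsion subgroup.*

*If $E$ is defined over $\mathbb Q$ with complex multiplication by $\mathcal O_K$, and $F=\mathbb Q$ or $K$, then the conclusion of (2) holds at every prime $p>\max(3,d+1)$ of good reduction.*

We prove (2) for the *large* primes, which are described explicitly in Definition 3.2.1. The last assertion shows that the condition in [Dee, Theorem 5.2.2], that $p$ should not divide certain $L$-values, can be dropped.

The second theorem shows that the $L$-values instead measure cycles on the integral model. Let $B$ be the set of bad primes of $E$, and let $\mathcal X$ be the abelian scheme over $\mathcal O_{F,B}$ extending $X$. Let $\Sigma^i_p\subset CH^i(\mathcal X)$ be the subgroup generated by cycles in closed fibres of characteristic different from $p$. Put

$$T=H^{2i-2}(\overline X,\mathbb Z_p(i)),\qquad A=\mathrm{Hom}(T,\mu_{p^\infty}).$$

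**Theorem 1.0.2**
*Let $p$ be large, and let $S$ consist of $B$ and the places above $p$ and $\infty$.*

1. *The intersection $I^i_p(\mathcal X[1/p])\cap\mathrm{Fil}^2$ equals the group $Ш^2_S(T)$ of locally trivial classes in $H^2(G_S,T)$.*
2. *There is a natural surjection $\Sigma^i_p\otimes\mathbb Z_p\to\mathrm{Sel}_B(F,A)^\vee$. Here $\mathrm{Sel}_B(F,A)$ consists of the classes in the Bloch–Kato Selmer group $H^1_f(F,A)$ which are trivial at the primes of $B$.*

Thus the upper bound given by local triviality is attained on the model, in every codimension. All the classes which attain it vanish on the generic fibre.

The proof of Theorem 1.0.1 does not estimate any Bloch–Kato Selmer group. We may invert as many primes as we like, so only classes which are locally trivial *everywhere* can obstruct. Such classes are controlled by the Čebotarev theorem, because the representations concerned have many vectors fixed by Frobenius elements. This is the argument by which Taylor–Wiles primes are chosen ([TW], [NT]). In the CM case the useful primes can have density zero, and we find them with the help of complex conjugation.

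The link between vertical cycles and Selmer groups in codimension two comes from Mildenhall [Mil], Flach [Flach], Langer–Saito [LS] and Langer–Raskind [LR]. The pairing behind Theorem 1.0.2 is the higher codimension form of the one used there.

These results fall short of the finiteness of $CH^i(X)_{tors}$ itself. We prove nothing about the kernel of $cl_X$, for which see [Kahn]. Nor do we prove that $H^1_f(F,A)$ is finite.

## 2 Notations and Conventions

We fix $\overline{\mathbb Q}\subset\mathbb C$ and write $c$ for complex conjugation. The absolute Galois group of a field $k$ is $G_k$. For a finite set $S$ of places of $F$, the group $G_S$ is the Galois group of the maximal extension unramified outside $S$. The residue field at a prime $v$ is $\kappa(v)$, of order $Nv$.

All cohomology is continuous, and $M^\vee$ is the Pontryagin dual of $M$. We say that $E$ has CM if it has complex multiplication over $\overline{\mathbb Q}$. The integers $d$ and $i$ are fixed, and $j=d-i+1$.

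For $g\in PGL_2(\mathbb Z_p)$, let $r(g)$ be the ratio of its eigenvalues, which is defined up to inversion. We call $g$ *regular* if $r(g)^k\ne1$ for $1\le k\le d$. This is an open condition.

## 3 Background

### 3.1 The Galois representations

Let $T_E$ be the $p$-adic Tate module and $\rho:G_F\to GL(T_E)$ the Galois action on it. Put

$$\Lambda_a=H^{2a}(\overline X,\mathbb Z_p(a)),\qquad L_m=\mathrm{Sym}^{2m}(T_E)(-m).$$

Since $\det\rho$ is the cyclotomic character, these are representations of $PGL(T_E)$. We have $T=\Lambda_{i-1}(1)$, and Poincaré duality gives

$$A=\Lambda_j\otimes\mathbb Q_p/\mathbb Z_p=\Lambda_{i-1}^\vee .$$

The eigenvalues of $g$ on $L_m$ are $r(g)^k$ for $|k|\le m$. Each $\varphi\in L_1$ has a power $\varphi^m\in L_m$. After inverting $2$, the Weil pairing identifies $L_1$ with the endomorphisms of $T_E$ of trace zero.

Let $o_a\in\Lambda_1$ be the class of the divisor on which the $a$-th coordinate vanishes. For $a\neq b$, the Künneth component $H^1\otimes H^1(1)\subset\Lambda_1$ belonging to the factors $a$ and $b$ is $\mathrm{End}(T_E)$. Write $u_{ab}$ for the class corresponding to $u\in\mathrm{End}(T_E)$. The classes $o_a$ and $1_{ab}$ come from divisors defined over $F$.

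**Lemma 3.1.1**
*If $p>d$, then each $\Lambda_a$ is a direct sum of $PGL(T_E)$-modules $L_m$ with $2m\le d$. The decomposition may be chosen so that, for every $\varphi\in L_1$, the element $\varphi^m$ of any summand $L_m$ is a $\mathbb Z_p$-linear combination of cup products of classes $o_b$, $1_{bb'}$ and $\varphi_{bb'}$. When $m=0$ only the first two kinds occur.*

*The same statements hold for every $p$ after tensoring with $\mathbb Q_p$.*

*Proof:* By the Künneth formula, $\Lambda_a$ is a sum of modules $T_E^{\otimes2n}(-n)$ with $2n\le d$. Each is embedded by taking the cup product of $2n$ copies of $H^1$ with some of the $o_b$.

Let $\omega$ generate the alternating tensors in $T_E^{\otimes2}$. The kernel of multiplication $\mathrm{Sym}^kT_E\otimes T_E\to\mathrm{Sym}^{k+1}T_E$ is $\mathrm{Sym}^{k-1}T_E\cdot\omega$. Symmetrisation splits this map when $(k+1)!$ is invertible.

By induction, $T_E^{\otimes2n}(-n)$ is a sum of modules $L_m$, and each inclusion is a linear combination of maps
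$$s\mapsto\sigma\bigl(\mathrm{sym}(s)\otimes\omega^{\otimes(n-m)}\bigr),$$
where $\sigma$ permutes the factors. So $\varphi^m$ is sent to a combination of permutations of $\varphi^{\otimes m}\otimes\omega^{\otimes(n-m)}$. These are cup products of the stated kind. $\square$

### 3.2 Large primes

If $E$ has no CM, put $L=F$ and $n_E=1$.

If $E$ has CM by an order in $K$, then over $\overline{\mathbb Q}$ it is isogenous to a curve with real $j$-invariant. We may therefore fix a Galois extension $L/\mathbb Q$ containing $FK$, an elliptic curve $E_0$ over $L^+=L\cap\mathbb R$, and an isogeny $E_L\to E_{0,L}$, of degree $e$ say. Put $n_E=e[L:F]$.

**Definition 3.2.1** The prime $p$ is *large* if the following conditions hold.

- **(L1)** $p>\max(3,d+1)$, $p\nmid n_E$, $p$ is unramified in $L$, and $E$ has good reduction at all primes above $p$.
- **(L2)** For every $v$ with $v(j_E)<0$, the prime $p$ does not divide $v(j_E)\prod_{1\le m\le d/2}(Nv^m-1)$.
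- **(L3)** $\rho(G_F)$ contains $-1$. If $E$ has no CM, then $\rho(G_F)=GL(T_E)$.

Almost all primes are large, by the open image theorem and its CM counterpart [Serre, §§4.4–4.5].

**Lemma 3.2.2**
*Let $p$ be large, and let $v\mid p$ be a prime of $F$ or of $L$. The inertia group at $v$ contains an element $g$ such that $\rho(g)$ has finite order prime to $p$ and $r(g)$ has order $p-1$ or $p+1$.*

*Proof:* By [Serre, §1.11], inertia acts on the semisimplification of $E[p]$ in one of two ways. In the ordinary case it acts through the cyclotomic and trivial characters. In the supersingular case it acts through the two fundamental characters of level two. Take an element which maps to a generator of the image of these characters, and pass to its prime-to-$p$ component. $\square$

**Remark 3.2.3** Let $E$ be defined over $\mathbb Q$ with CM by $\mathcal O_K$, and let $F$ be $\mathbb Q$, $K$ or $K(E[12])$. Then every good prime $p>\max(3,d+1)$ is large.

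Indeed, take $L=FK$ and $E_0=E$. The prime $p$ is unramified in $L$, and (L2) is empty. The inertia groups above $p$ generate a group whose image under $\rho$ is $(\mathcal O_K\otimes\mathbb Z_p)^\times$, and this contains $-1$.

### 3.3 $p$-adic theory

Let $k$ be a finite extension of $\mathbb Q_p$, with ring of integers $\mathcal O_k$. We use three known results.

**Fact 3.3.1** ([Tate2, Theorem 4], [Ray, 3.3.6]) Let $\mathcal E/\mathcal O_k$ be an elliptic curve. Every $G_k$-endomorphism of its Tate module comes from an endomorphism of $\mathcal E[p^\infty]$. If $k$ has ramification index less than $p-1$, every $G_k$-endomorphism of $\mathcal E[p^n](\overline k)$ comes from an endomorphism of $\mathcal E[p^n]$.

**Fact 3.3.2** ([Sato, Theorems 1.1.1, 1.1.2, §4.5 and §5]) On a smooth proper $\mathcal O_k$-scheme $\mathcal Y$ there are complexes of étale sheaves $\mathfrak T_n(a)$ which restrict to $\mathbb Z/p^n(a)$ on the generic fibre. One has $\mathfrak T_n(1)=\mathbb G_m\otimes^{\mathbf L}\mathbb Z/p^n[-1]$. These complexes have products, cycle classes and proper push-forward maps, all extending the usual ones on the generic fibre.

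**Fact 3.3.3** ([Niz]) If $\mathcal Y/\mathcal O_k$ is smooth and projective, the $p$-adic regulator sends $K_1(\mathcal Y)$ into $H^1_f(k,H^{2a-2}(\mathcal Y_{\overline k},\mathbb Q_p(a)))$.

By localisation, Fact 3.3.3 applies to every element of $CH^a(\mathcal Y_k,1)$ whose boundary in the special fibre is zero.

### 3.4 Duality

Assume that $p$ is odd or that $F$ is totally imaginary. Let $S$ be a finite set containing $B$ and the places above $p$ and $\infty$. Define

$$Ш^a_S(M)=\ker\Bigl(H^a(G_S,M)\to\bigoplus_{v\in S}H^a(F_v,M)\Bigr).$$

Local duality and Poitou–Tate duality [Milne, I.2.3, I.4.10] give, after passage to the limit,

$$H^2(F_v,T)\cong(A^{G_{F_v}})^\vee,\qquad Ш^2_S(T)\cong Ш^1_S(A)^\vee.\tag{1}$$

Write $\mathcal X_S$ for the restriction of $\mathcal X$ to $\mathcal O_{F,S}$. Its Leray spectral sequence has terms $H^a(G_S,H^b(\overline X,\mathbb Z_p(i)))$, which vanish for $a>2$. The term with $(a,b)=(0,2i-1)$ vanishes by weights. Hence

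$$\mathrm{Fil}^2H^{2i}(\mathcal X_S,\mathbb Z_p(i))=H^2(G_S,T).\tag{2}$$

## 4 Bounding Selmer Groups

Let $\mathcal K\subset H^1(F,A)$ be the group of classes which are locally trivial at almost all primes.

**Theorem 4.0.1**
*For every $p$ the group $\mathcal K$ has finite exponent. If $p$ is large, then $\mathcal K=0$.*

In the proof, $x$ denotes a cocycle representing a class in $\mathcal K$. It is a locally constant function on $G_F$.

### 4.1 Curves without complex multiplication

Let $G$ be the image and $H$ the kernel of $G_F\to PGL(T_E)$. By Serre's theorem $G$ is open. Write $\Lambda=\Lambda_{i-1}$, so that $A=\Lambda^\vee$. For $g\in G$, the subgroup $(g-1)A$ is the annihilator of $\Lambda^g$.

**Lemma 4.1.1**
*If $\sigma\in G_F$ has regular image in $G$, then $x(\sigma)$ annihilates $\Lambda^\sigma$.*

*Proof:* The assertion holds if $\sigma$ lies in a decomposition group on which $x$ is a coboundary. Such elements are dense by the Čebotarev theorem.

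On the open set of regular elements, the saturated submodule $\Lambda^g$ has constant rank. It therefore varies continuously with $g$, and its reduction modulo any $p^n$ is locally constant. So the truth of the assertion is locally constant in $\sigma$, and the lemma follows by density. $\square$

**Lemma 4.1.2**
*Let $\Lambda'$ be the sum of the $\Lambda^g$ over all regular $g\in G$. Then $\Lambda'$ has finite index in $\Lambda$, and $\Lambda'=\Lambda$ if $p$ is large.*

*Proof:* The submodule $\Lambda'$ is stable under $G$. Each summand $L_m\otimes\mathbb Q_p$ is irreducible under $G$ and contains a line fixed by a regular element. This proves the first assertion.

If $p$ is large, take $g=\mathrm{diag}(\zeta,1)$ with $\zeta$ of order $p-1$. It is regular, and it fixes a vector of $L_m$ which is nonzero modulo $p$. Since $2m<p$, the $G$-module $L_m/p$ is irreducible. Now apply Nakayama's lemma. $\square$

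**Lemma 4.1.3**
*The group $H^1(G,A)$ is finite. It is zero if $p$ is large.*

*Proof:* Lazard's comparison with Lie algebra cohomology [Laz] and Whitehead's lemma give $H^1(G,\Lambda_j\otimes\mathbb Q_p)=0$. So $H^1(G,A)$ embeds in the torsion subgroup of the finitely generated $\mathbb Z_p$-module $H^2(G,\Lambda_j)$.

Let $p$ be large, so that $G=PGL_2(\mathbb Z_p)$. It is enough to show that $H^1(G,M)=0$ for $M=L_m/p$ with $2m\le d$. We use inflation and restriction for the first congruence subgroup $G_1$.

Let $U$ be the upper unipotent subgroup of $PGL_2(\mathbb F_p)$. As $\dim M\le p-1$, the norm of $U$ kills $M$. Hence $H^1(U,M)\cong\mathrm{Hom}(U,M_U)$. The element $\mathrm{diag}(a,1)$ acts on this line by $a^{-m-1}$, which is a nontrivial character. Since the Borel subgroup has index prime to $p$, we obtain $H^1(PGL_2(\mathbb F_p),M)=0$.

The Frattini quotient of $G_1$ is $L_1/p$. So $\mathrm{Hom}_G(G_1,M)$ vanishes unless $m=1$, and then it is a line. Its generator transgresses, up to sign, to the class of the extension $PGL_2(\mathbb Z/p^2)\to PGL_2(\mathbb F_p)$. This class is nonzero, because for $p\ge5$ a nontrivial element of $U$ has no lift of order $p$. Thus $H^1(G,M)=0$ in all cases. $\square$

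*Proof of Theorem 4.0.1 when $E$ has no CM:* Let $h\in H$, and let $\sigma$ have regular image. Then $x(h\sigma)=x(h)+x(\sigma)$. Applying Lemma 4.1.1 to $\sigma$ and to $h\sigma$ shows that $x(h)$ annihilates $\Lambda^\sigma$. Hence $x(h)$ annihilates $\Lambda'$.

The cocycle $[\Lambda:\Lambda']\,x$ therefore vanishes on $H$, so it is inflated from $G$. We conclude by Lemmas 4.1.2 and 4.1.3. $\square$

### 4.2 Curves with complex multiplication

*Proof of Theorem 4.0.1 when $E$ has CM:* Restricting to $L$ and passing to $E_0$ changes $H^1$ by a map whose kernel is killed by a power of $n_E$. So we may suppose that $F=L$ and $E=E_{0,L}$.

Now $G_{L^+}$ acts on $A$. Its subgroup $G_L$ acts through an infinite subgroup of the torus $(K\otimes\mathbb Q_p)^\times/\mathbb Q_p^\times$. The elements of the coset $G_Lc$ act $K$-semilinearly on $T_E\otimes\mathbb Q_p$. They therefore invert this torus, and their squares act trivially on $A$.

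Suppose that $\sigma\in G_Lc$ lies in a decomposition group, at a prime outside a suitable finite set. Then $\sigma^2$ lies in a decomposition group of $L$ on which $x$ is a coboundary, so $x(\sigma^2)=0$. By the Čebotarev theorem for $L^+$ and continuity,

$$x(\sigma^2)=0\qquad\text{for all }\sigma\in G_Lc.\tag{3}$$

Let $H$ be the kernel of $G_L\to PGL(T_E)$. The restriction of $x$ to $H$ is a $G_L$-equivariant homomorphism. Taking $\sigma=hc$ in (3) gives $x(chc)=-x(h)$ for $h\in H$. Hence, for $g\in G_L$,

$$-g\,x(h)=x(c\,ghg^{-1}c)=(cgc)\,x(chc)=-g^{-1}x(h).$$

We may regard $g$ as an endomorphism of the $G_L$-module $A$. The cocycle $(g^2-1)x$ vanishes on $H$, so it is inflated from the abelian group $G_L/H$. The cohomology of that group is killed by $g-1$. Consequently

$$(g-1)(g^2-1)[x]=0.\tag{4}$$

Choose $g$ regular, and put
$$r=r(g),\qquad P(t)=\prod_{1\le k\le d/2}(t-r^k)(t-r^{-k})\in\mathbb Z_p[t].$$
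The endomorphism $P(g)$ of $A$ factors through $\Lambda_j^g\otimes\mathbb Q_p/\mathbb Z_p$, on which $G_L$ acts trivially. A continuous homomorphism which is locally trivial almost everywhere is zero. So

$$P(g)[x]=0.\tag{5}$$

By (4) and (5), the class $[x]$ is killed by the resultant of $P(t)$ and $(t-1)(t^2-1)$. Up to a unit, this resultant is a product of factors $r^k-1$ with $1\le k\le d$, so it is nonzero. If $p$ is large, take $g$ from Lemma 3.2.2. The resultant is then a unit, because $d<p-1$. $\square$

### 4.3 Enlarging $S$

**Corollary 4.3.1**
*Assume that $p$ is odd or that $F$ is totally imaginary. For all sufficiently large finite sets $S$, the group $Ш^2_S(T)$ is finite. It is zero if in addition $p$ is large.*

*Proof:* The group $Ш^1_S(A)$ consists of the classes in $H^1(F,A)$ which are trivial in $S$ and unramified outside $S$. These groups decrease as $S$ grows. They are cofinitely generated over $\mathbb Z_p$, hence Artinian, so they stabilise. The stable value is contained in $\mathcal K$. Now apply Theorem 4.0.1 and (1). $\square$

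## 5 Application to Chow Groups

### 5.1 Local results

The next proposition replaces the local results of [Nek] used in [Dee]. It allows multiplicative reduction.

**Proposition 5.1.1**
*Let $k=F_v$ for a finite prime $v$, and let $z\in CH^i(X_k)\otimes\mathbb Z_p$. Suppose that $cl(z)$ is the image of a class $\gamma\in H^2(k,T)$. Then $\gamma$ is torsion, and $\gamma=0$ if $p$ is large.*

*Proof:* By (1), it suffices to show that $\gamma$ pairs trivially with $(\Lambda_j\otimes\mathbb Q_p)^{G_k}$, and with all of $A^{G_k}$ when $p$ is large. For the first purpose we may replace $k$ by any finite extension. For the second we may use any extension of degree prime to $p$.

Suppose that $t\in(\Lambda_j/p^n)^{G_k}$ lifts to $\tilde t\in H^{2j}(X_k,\mathbb Z/p^n(j))$. The Hochschild–Serre spectral sequence is multiplicative, so

$$\langle\gamma,t\rangle=\pm\mathrm{Tr}\bigl(cl(z)\cup\tilde t\,\bigr)\in H^2(k,\mu_{p^n}).\tag{6}$$

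The right side vanishes in the following two situations.

**(a)** *$t$ is a product of classes $o_a$ and $1_{ab}$.* Take $\tilde t=cl(y)$, where $y$ is the corresponding product of divisors. Then $z\cdot y=0$, since $i+j=d+1$.

**(b)** *$v\mid p$, the curve $E$ has good reduction over $k$ with model $\mathcal E$, and $t$ is a product of classes $o_a$ and $u_{ab}$ with $u\in\mathrm{End}(\mathcal E[p^n])$.*

Multiplication by $p^n$ defines a class $\kappa\in H^1_{fl}(\mathcal E,\mathcal E[p^n])$. Pair $pr_a^*\kappa$ with $pr_b^*(u\kappa)$ by the Weil pairing. Up to sign and transposition of $u$, this lifts $u_{ab}$ to
$$H^2_{fl}(\mathcal E^d,\mu_{p^n})=H^2(\mathcal E^d,\mathfrak T_n(1)).$$
The classes $o_a$ also lift, and $cl(z)$ lifts by taking closures. By Fact 3.3.2, the right side of (6) comes from $H^2(\mathcal O_k,\mathfrak T_n(1))$. That group is zero, since $\mathrm{Pic}(\mathcal O_k)=\mathrm{Br}(\mathcal O_k)=0$.

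By (a) and Lemma 3.1.1, the summands $L_0$ always pair trivially with $\gamma$. For the remaining summands we distinguish three cases.

*Case 1: $v\nmid p$, and the reduction is potentially good.* The reduction becomes good over $k(E[12])$, whose degree is divisible only by $2$ and $3$. So we may assume that it is good over $k$. Then $cl(z)$ extends to $\mathcal E^d$. Every $t$ also lifts to $\mathcal E^d$, because the residue field has cohomological dimension one. Their product lies in $H^{2d+2}(\mathcal E^d,\mathbb Z/p^n(d+1))$, which is zero by proper base change.

*Case 2: $v(j_E)<0$.* The projective representation is that of a Tate curve. Its Zariski closure is a Borel subgroup, which has no invariants in $L_m\otimes\mathbb Q_p$ for $m\ge1$. So $\gamma$ is torsion.

If $p$ is large, then $v\nmid p$. By (L2), inertia acts on $L_m/p$ with a single Jordan block. Frobenius acts on the fixed line by $Nv^m$, which is not $1$ modulo $p$ for $1\le m\le d/2$. So these summands contribute nothing to $A^{G_k}$, and $\gamma=0$.

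*Case 3: $v\mid p$, and the reduction is potentially good.* To see that $\gamma$ is torsion, enlarge $k$ until the reduction is good and the Zariski closure $\mathcal H$ of the image of $G_k$ in $PGL_2$ is connected. The Hodge–Tate weights of $T_E$ are distinct, so $\mathcal H$ is neither trivial nor unipotent.

If $\mathcal H$ contains a Borel subgroup, we conclude as in Case 2. Otherwise $\mathcal H$ is a maximal torus, and it fixes a nonzero endomorphism $\varphi$ of $T_E$ of trace zero. The invariants in $L_m\otimes\mathbb Q_p$ are then spanned by $\varphi^m$. Lemma 3.1.1, Fact 3.3.1 and (b) show that they pair trivially with $\gamma$.

Now let $p$ be large and $k=F_v$. Take $g$ from Lemma 3.2.2, and let $\varphi$ generate $L_1^g$. Regarded as a binary quadratic form, $\varphi$ has unit discriminant. Moreover $(L_m/p^n)^g$ is generated by $\varphi^m$.

Let $t$ be a $G_k$-invariant element of exact order $p^n$ in a summand $L_m\otimes\mathbb Q_p/\mathbb Z_p$, with $m,n\geq1$. Then $t$ is a unit multiple of $\varphi^m/p^n$, and so

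$$(\sigma\varphi)^m\equiv\varphi^m\pmod{p^n}\qquad(\sigma\in G_k).$$

Unique factorisation gives $\sigma\varphi\equiv\lambda\varphi\pmod p$ for some scalar $\lambda$. The discriminant is invariant, so we may take $\lambda=\pm1$, and then $\lambda^m=1$. If $\sigma\varphi=\lambda(\varphi+p^sw)$ with $1\le s<n$, then $m\varphi^{m-1}w\equiv0\pmod p$, which forces $w\equiv0\pmod p$. It follows that $\sigma\varphi\equiv\pm\varphi\pmod{p^n}$.

So $\varphi$ is invariant modulo $p^n$ over an extension of $k$ of degree at most two. The absolute ramification index of that extension is at most $2$, hence less than $p-1$. By Fact 3.3.1, $\varphi$ defines an endomorphism of $\mathcal E[p^n]$ there. Lemma 3.1.1 and (b) now give $\langle\gamma,t\rangle=0$. $\square$

### 5.2 The generic fibre

*Proof of Theorem 1.0.1:* Every cycle on $X$ extends to $\mathcal X_S$. So $I^i_p(X)$ is a quotient of a submodule of $H^{2i}(\mathcal X_S,\mathbb Z_p(i))$, and it is finitely generated over $\mathbb Z_p$.

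For (1) it therefore suffices to show that $I^i_p(X)\cap\mathrm{Fil}^2$ is torsion. By restriction and corestriction, we may assume for this purpose that $F$ is totally imaginary. For (2) we take $p$ large, and in particular odd. In both cases choose $S$ as in Corollary 4.3.1.

Let $z\in CH^i(\mathcal X_S)\otimes\mathbb Z_p$ be such that $cl_X(z)\in\mathrm{Fil}^2$. Inflation from $G_S$ to $G_F$ is injective on $H^0$ and on $H^1$. So the class of $z$ on $\mathcal X_S$ also lies in $\mathrm{Fil}^2$, and by (2) it is an element $\gamma\in H^2(G_S,T)$.

By Proposition 5.1.1, a nonzero multiple of $\gamma$ lies in the finite group $Ш^2_S(T)$. Hence $\gamma$ is torsion. If $p$ is large, then $\gamma$ itself lies in $Ш^2_S(T)$, which is zero.

It remains to show that $I^i_p(X)$ is torsion free for large $p$. The quotient $\mathrm{Fil}^0/\mathrm{Fil}^1$ is torsion free. The torsion of $\mathrm{Fil}^1/\mathrm{Fil}^2$ is a quotient of
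$$H^0\bigl(F,H^{2i-1}(\overline X,\mathbb Q_p/\mathbb Z_p(i))\bigr).$$
This group vanishes, because the element $-1\in\rho(G_F)$ acts by $-1$ on cohomology of odd degree. So the torsion of $I^i_p(X)$ lies in $\mathrm{Fil}^2$, and is therefore zero.

The last assertion of the theorem follows from Remark 3.2.3. $\square$

### 5.3 Integral models

For $v\notin B$, write $\mathcal X_v$ for the fibre of $\mathcal X$ over $\kappa(v)$.

**Lemma 5.3.1**
*If $p>\max(3,d)$ and $v\nmid p$, then the map $CH^a(\mathcal X_v)\otimes\mathbb Z_p\to\Lambda_a^{\mathrm{Frob}_v}$ is surjective.*

*Proof:* The case $a=1$ is Tate's theorem [Tate1]. The ratio $r=r(\mathrm{Frob}_v)$ has degree at most two over $\mathbb Q$.

If $r$ is a root of unity, then $r^{12}=1$. Over the extension of $\kappa(v)$ of degree $12$, Frobenius is a scalar, so all of $\Lambda_1$ is algebraic. Hence so is $\Lambda_a$, which is spanned by products of elements of $\Lambda_1$. We conclude by taking norms, since $p\nmid12$.

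Otherwise let $\varphi$ generate $L_1^{\mathrm{Frob}_v}$. As $\varphi^m$ is nonzero modulo $p$, it generates $L_m^{\mathrm{Frob}_v}$. By Lemma 3.1.1 it is a combination of products of invariant classes of degree two, and these are algebraic. $\square$

*Proof of Theorem 1.0.2:* (1) The inclusion $I^i_p(\mathcal X_S)\cap\mathrm{Fil}^2\subset Ш^2_S(T)$ follows from (2) and Proposition 5.1.1.

Conversely, let $\gamma\in Ш^2_S(T)$. Its localisation at any $v\notin S$ factors through $H^2(\kappa(v),T)=0$. So for $S'\supset S$ it maps into $Ш^2_{S'}(T)$. By Corollary 4.3.1 we may choose $S'$ so that this group is zero. The localisation sequence

$$\bigoplus_{v\in S'\setminus S}\Lambda_{i-1}^{\mathrm{Frob}_v}\longrightarrow H^2(G_S,T)\longrightarrow H^2(G_{S'},T)$$

then expresses $\gamma$ as a sum of Gysin images of invariant classes. By Lemma 5.3.1, these classes come from elements $y_v\in CH^{i-1}(\mathcal X_v)\otimes\mathbb Z_p$. Gysin maps are compatible with the Leray spectral sequence, and $\mathrm{Fil}^3=0$. Hence $\gamma$ is the class of the vertical cycle $\sum y_v$.

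(2) Let $x\in\mathrm{Sel}_B(F,A)$ and $y=(y_v)\in\bigoplus_{v\notin S}CH^{i-1}(\mathcal X_v)$. The class $x$ is unramified outside $S$, so we may define

$$[y,x]=\sum_{v\notin S}\bigl\langle cl(y_v),\,x(\mathrm{Frob}_v)\bigr\rangle\in\mathbb Q_p/\mathbb Z_p .$$

Suppose that $y$ maps to zero in $CH^i(\mathcal X)$. Then there is $\xi\in CH^i(X,1)$ with boundary $y_v$ at each $v\notin S$, and with boundary zero at each $v\mid p$. Its regulator is a class $\eta\in H^1(F,T)$. We compute the local Tate pairings of $\eta$ with $x$.

- At $v\notin S$, the residue of $\eta$ is $cl(y_v)$. So the local pairing is $\langle cl(y_v),x(\mathrm{Frob}_v)\rangle$, up to a sign independent of $v$.
- At $v\in B$, the pairing is zero because $x$ is locally trivial.
- At $v\mid p$, we have $\eta\in H^1_f(F_v,T)$ by Fact 3.3.3. This group annihilates $H^1_f(F_v,A)$ by [BK, Proposition 3.8].
- At the infinite places, the pairing is zero because $p$ is odd.

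The reciprocity law for the Brauer group of $F$ gives $[y,x]=0$. We thus obtain a homomorphism $\Sigma^i_p\otimes\mathbb Z_p\to\mathrm{Sel}_B(F,A)^\vee$.

Suppose that $x$ annihilates its image. By Lemma 5.3.1, we have $x(\mathrm{Frob}_v)\in(\mathrm{Frob}_v-1)A$ for all $v\notin S$. So $x$ lies in $\mathcal K$, which is zero. The target is finitely generated over $\mathbb Z_p$, so the homomorphism is surjective. $\square$

### 5.4 Connection with $L$-values

Let $E/\mathbb Q$ have CM by $\mathcal O_K$, with Hecke character $\psi$. Put
$$M_m=T_E^{\otimes2m}(-m)\otimes\mathbb Q_p/\mathbb Z_p,$$
where the tensor power is taken over $\mathcal O_K\otimes\mathbb Z_p$. This is the discrete module attached to the representation $W_m^*(1)$ of [Dee]. Over $K'=K(E[12])$, the curve $E$ extends to an elliptic curve $\mathcal E$ over the whole ring of integers.

**Corollary 5.4.1**
*Let $m\ge1$, and let $p>2m+1$ be a prime of good reduction for $E$. Then the subgroup $\Sigma^{m+1}_p$ of $CH^{m+1}(\mathcal E^{2m})$ admits a surjection*
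$$\Sigma^{m+1}_p\otimes\mathbb Z_p\longrightarrow H^1_f(K,M_m)^\vee .$$

*Proof:* Take $F=K'$, $d=2m$ and $i=m+1$. The prime $p$ is large by Remark 3.2.3, and $B$ is empty. The $G_K$-module $M_m$ is a direct summand of $A$. Restriction from $K$ to $K'$ is injective, since the degree is prime to $p$. Now apply Theorem 1.0.2(2). $\square$

The theorems of Dee, Guo and Han express the order of this Selmer group in terms of the normalised value $L(\overline\psi^{2m},m+1)$; see [Dee, 4.3.3, 4.4.3, 5.1.2 and 5.3.1]. These $L$-values thus give lower bounds for Chow groups of the integral model. By Theorem 1.0.1, they produce no torsion in the image of the cycle class map on the generic fibre.

### 5.5 Remarks on other products

Theorem 4.0.1 depends on having enough Frobenius elements with eigenvalue $1$ on each constituent of $\Lambda_{i-1}$. Suppose that $E_1$ and $E_2$ have no CM and are not geometrically isogenous. Then a generic element of the Galois image has no fixed vector in $\mathrm{Hom}(T_{E_1},T_{E_2})$. The method therefore says nothing about this part of the cohomology of $E_1\times E_2$.
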